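\documentclass[11pt,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\phi}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{Nonsingular Cyclic Universes from Collisionless Braneworlds for a Positive-Measure Set of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $5D$ Einstein gravity between two branes, with one canonical bulk scalar and quadratic bulk and brane potentials. We prove that the full equations have smooth, exactly periodic solutions with closed branes for a set of positive Lebesgue measure in the eight-dimensional parameter space. The scale factor never vanishes, the ratio of its extreme values can be arbitrarily large, and the interbrane distance is as nearly constant as desired. More generally, for analytic potentials, every nondegenerate time-symmetric cycle of the $4D$ thin-bulk theory is the limit of exact $5D$ cycles, for a set of brane couplings of asymptotic density one.
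\end{abstract}

\maketitle

\section{Introduction}

The ekpyrotic and cyclic scenarios \cite{cyclic} revived the idea of an oscillating universe by placing it on a brane. They also raised two questions. One is whether the branes must collide. The other is whether solutions of an effective $4D$ theory correspond to solutions of the $5D$ equations and junction conditions \cite{KKLT,MTS}.

Saridakis \cite{Sar} addressed both in a two-brane model with a bulk scalar and eight potential parameters. He reported collisionless cycles for about $10^{-2}\,\%$ of numerically sampled parameter values. These have $a^2\propto\sin^2\theta\tau$, so the scale factor vanishes in each cycle, and the treatment of these points was left open. Moreover, they are read off from the complex metric obtained by giving a flat de Sitter brane an imaginary Hubble rate. The stationary ansatz used there requires the brane to be an Einstein space. A real metric with $a\propto\sin\theta\tau$ is Einstein only for hyperbolic spatial sections, and it is then a patch of anti-de Sitter space.

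Nonsingular brane cycles have been obtained with other ingredients. A charged bulk black hole produces them \cite{MP}, but the brane has to cross an unstable Cauchy horizon \cite{HM} (see also \cite{KT}). Other constructions use probe branes \cite{BS}, a timelike extra dimension \cite{SS}, or phantom matter \cite{Sen}. In $4D$ gravity, positive spatial curvature permits a bounce without violating the null energy condition \cite{BE}, and periodic closed universes with a scalar field are long known \cite{HP,Schmidt,KKT,BCT}. Those results concern ordinary differential equations. In $5D$ a periodic brane drives infinitely many Kaluza-Klein modes, whose frequencies come arbitrarily close to harmonics of the cycle. A periodic $4D$ solution therefore does not by itself imply a periodic $5D$ one.

In this work we solve this resonance problem. We keep the action and potentials of \cite{Sar}, take the branes to be three-spheres, and prove that nonsingular collisionless cycles of arbitrarily large amplitude exist for a positive-measure set of parameters. To our knowledge, such solutions had not been established for any choice of these potentials. Section \ref{model} gives the equations and the main theorem. In section \ref{thin} we construct cycles in the thin-bulk limit, and in section \ref{full} we lift them to exact $5D$ solutions. Section \ref{disc} discusses their properties and the limits of the result.

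\section{The model}\label{model}

In units $M_5=1$, the action on the orbifold $S^1/\mathbb Z_2$ is \cite{brcod,Sar}
\begin{equation}
S=\int d^5x\sqrt{-g}\left[\tfrac12R-\tfrac12(\partial\p)^2-V(\p)\right]
-\sum_{i=0,1}\int_{b_i} d^4x\sqrt{-\gamma}\,\{[K]+U_i(\p)\},
\end{equation}
where $[K]$ is the jump of the extrinsic curvature. The potentials are of Goldberger-Wise type \cite{GW}:
\begin{equation}
V=\tfrac12m^2\p^2+\Lambda,\qquad U_i=\tfrac12M_i(\p-\sigma_i)^2+\lambda_i. \label{pot}
\end{equation}
As in \cite{Sar}, the eight parameters are not restricted in sign. We use the conformal gauge
\begin{equation}
ds^2=e^{2B(t,y)}(-dt^2+dy^2)+e^{2A(t,y)}d\Omega_3^2,\qquad 0\le y\le\e,
\end{equation}
with the visible brane at $y=0$. We normalize the period in $t$ to $2\pi$, so that $\e$ is an unknown. The scale factor of either brane is $a=e^A$, and the interbrane distance is $D(t)=\int_0^\e e^Bdy$.

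Write $\Box=\partial_t^2-\partial_y^2$ and $Q(f,g)=\dot f\dot g-f'g'$. The dynamical equations are
\begin{align}
\Box A+3Q(A,A)&=\tfrac23e^{2B}V-2e^{2B-2A},\nonumber\\
\Box B-3Q(A,A)+\tfrac12Q(\p,\p)&=-\tfrac13e^{2B}V+3e^{2B-2A},\label{eom}\\
\Box\p+3Q(A,\p)&=-e^{2B}V_{,\p}.\nonumber
\end{align}
With $\partial_\pm=\partial_t\pm\partial_y$, the constraints are
\begin{equation}
C_\pm\equiv\partial_\pm^2A+(\partial_\pm A)^2-2\partial_\pm A\,\partial_\pm B+\tfrac13(\partial_\pm\p)^2=0. \label{con}
\end{equation}
The junction conditions, with upper signs at $y=0$ and lower signs at $y=\e$, are
\begin{equation}
A'=B'=\mp\tfrac16e^BU_i,\qquad \p'=\pm\tfrac12e^BU_{i,\p}. \label{jun}
\end{equation}
A \emph{periodic solution} will mean a real solution of (\ref{eom})-(\ref{jun}) that is smooth on the closed strip and $2\pi$-periodic in $t$. For such a solution the bulk curvature is bounded, and $a$ and $D$ stay between positive constants.

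\begin{theorem}\label{main}
Let $Z>1$ and $\delta>0$. For a set of parameters $(m,\Lambda,M_i,\sigma_i,\lambda_i)$ of positive Lebesgue measure in $\mathbb R^8$, there is a periodic solution with the following properties.

(a) On each brane, $a$ has exactly two minima and two maxima per period. The ratio of either maximum to either minimum is within $\delta$ of $Z$.

(b) $D_{\max}/D_{\min}<1+\delta$.

(c) The visible brane has $U_0>0$.
\end{theorem}

We first reduce the constraints to a single numerical condition.

\begin{lemma}\label{lemcon}
Let $\e/\pi$ be irrational. A smooth $2\pi$-periodic solution of (\ref{eom}) and (\ref{jun}) satisfies (\ref{con}) provided that
\begin{equation}
\mathcal C\equiv\int_0^{2\pi}\frac{dt}{2\pi}\,e^{3A}\Big[\tfrac16(\dot\p^2+\p'^2)-\dot A^2-\dot A\dot B-A'^2-A'B'-\tfrac13e^{2B}V+e^{2B-2A}\Big]_{y=0}=0.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating $C_\pm$ and using (\ref{eom}) gives $\partial_\mp C_\pm=-3C_\pm\partial_\mp A$. Hence $e^{3A}C_\pm=c_\pm(t\pm y)$. On both branes, (\ref{jun}) implies
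\[
\tfrac14(C_+-C_-)=\dot A'+\dot A(A'-B')-A'\dot B+\tfrac13\dot\p\p'=0.
\]
Thus $c_+=c_-$, and this function has the incommensurate periods $2\pi$ and $2\e$. It is therefore constant, equal to the time average of $\frac14e^{3A}(C_++C_-)$ at $y=0$. Eliminating $A''$ with (\ref{eom}) and integrating the $\ddot A$ term by parts shows that this average is $\mathcal C$.
\end{proof}

\section{Thin-bulk case. Periodic orbits}\label{thin}

\subsection{The reduced system}

Put $U_i=hu_i$, $W=u_0+u_1$ and $h=\e\mu$. Average (\ref{eom}) over $y$, use (\ref{jun}), and let $\e\to0$ at fixed $\mu$. In terms of $s=\mu t$ and $b=B-\ln\mu$, the formal limit is
\begin{align}
\ddot A+3\dot A^2&=\tfrac23e^{2b}V-2e^{2b-2A}+\tfrac16e^bW,\nonumber\\
\ddot b-3\dot A^2+\tfrac12\dot\p^2&=-\tfrac13e^{2b}V+3e^{2b-2A}+\tfrac16e^bW,\label{red}\\
\ddot\p+3\dot A\dot\p&=-e^{2b}V_{,\p}-\tfrac12e^bW_{,\p}.\nonumber
\end{align}
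In this section dots mean $d/ds$. This is the effective $4D$ cosmology, with radion $D=he^b$. It conserves
\begin{equation}
\mathcal E=e^{3A}\left[\tfrac16\dot\p^2+\tfrac13e^{2b}V+\tfrac16e^bW-\dot A^2-\dot A\dot b-e^{2b-2A}\right].
\end{equation}
Multiplying the first equation of (\ref{red}) by $e^{3A}$ and averaging over time gives $\mathcal C=\mu^2\mathcal E$ on periodic orbits. The same manipulation gives $\delta\mathcal C=\mu^2\delta\mathcal E$ for linearized periodic solutions about an orbit with $\mathcal E=0$.

Start with all three velocities zero and define the shooting map
\[
\Sigma:\ \big(A(0),b(0),\p(0),\mu\big)\mapsto\big(\dot A(\pi\mu),\dot b(\pi\mu),\dot\p(\pi\mu),\mathcal E\big).
\]
By time reversal, a zero of $\Sigma$ is an even orbit of period $2\pi\mu$. We call it a \emph{brake orbit}, and we call it \emph{nondegenerate} if $d\Sigma$ is invertible there. Nondegenerate orbits persist under small changes of the parameters.

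\subsection{$V=\p^2+\Lambda$ and $W=-V$}

For $\mathcal E=0$ the second equation of (\ref{red}) now reads
\begin{equation}
\ddot b+3\dot A\dot b=\tfrac23V(e^{2b}-e^b), \label{radion}
\end{equation}
so we may set $b=0$. With $H=\dot A$ and $q=-\dot\p$, the remaining equations are
\begin{equation}
\dot\p=-q,\qquad \dot q=\p-3Hq,\qquad \dot H=-H^2+\tfrac16(\Lambda+\p^2)-\tfrac13q^2, \label{frw}
\end{equation}
with $a^{-2}=\frac16(\Lambda+\p^2+q^2)-H^2$. This expression obeys $\frac{d}{ds}a^{-2}=-2Ha^{-2}$, as it should. We take $\p(0)=\alpha>0$, $q(0)=H(0)=0$ and $\Lambda>-\alpha^2$.

System (\ref{frw}) is the closed Friedmann model with a massive scalar, and shooting between its symmetry points goes back to \cite{HP,Schmidt}. We also need nondegeneracy, including in the radion direction.

\begin{lemma}\label{orbit}
There is an analytic family of brake orbits with $b=0$ and $\Lambda=\Lambda(\alpha)$, for $0<\alpha<\infty$. In each period the critical points of $a$ are two equal minima and two equal maxima, all with $\ddot a\ne0$. The ratio $a_{\max}/a_{\min}$ tends to $1$ as $\alpha\to0$ and to $\infty$ as $\alpha\to\infty$. The orbit is nondegenerate except for a discrete set of $\alpha$.
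\end{lemma}

\begin{proof}
We use the following consequences of (\ref{frw}):
\begin{equation}
\begin{gathered}
\tfrac{d}{ds}(a^3q)=a^3\p,\qquad \tfrac{d}{ds}(\p^2+q^2)=-6Hq^2,\\
\dot H=a^{-2}-\tfrac12q^2,\qquad \ddot H=(3q^2-2a^{-2})H-q\p.
\end{gathered}\label{ids}
\end{equation}
Both $\p$ and $H$ are positive for small $s>0$. Let $s_*\le\infty$ be the first positive time at which one of them vanishes. On $0<s\le s_*$ we have $q>0$, and $\p,q,H$ are bounded. At fixed $\alpha$, each $\Lambda$ is of one of three types:
\begin{itemize}
\item[(i)] $H(s_*)=0<\p(s_*)$;
\item[(ii)] $\p(s_*)=0<H(s_*)$, or $s_*=\infty$;
\item[(iii)] $\p(s_*)=H(s_*)=0$.
\end{itemize}

\emph{Existence.} In cases (i) and (iii), $\dot H(s_*)<0$. Otherwise (\ref{ids}) would give $\ddot H<0$ in case (i), or $\ddot H=0$ and $d^3H/ds^3=q^2>0$ in case (iii). Either would make $H$ negative just before $s_*$. In particular, type (i) is an open condition.

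Type (ii) is open too. This is clear if $s_*$ is finite. If $s_*=\infty$, then $\p$ decreases to a limit and $q\to0$, since $q$ is integrable with bounded derivative. The equation for $\dot q$ then forces $\p\to0$. If $\Lambda\le0$, it follows that $H\to0$. But $\frac{d}{ds}\arctan(q/\p)\ge1-\frac32H$, so $\p$ would reach zero. Hence $\Lambda>0$, and the orbit enters the region $H>0$, $\p^2+q^2<\Lambda/2$. This region is forward invariant, because $\p^2+q^2$ does not increase in it and $\dot H>0$ on its face $H=0$. Nearby orbits enter it as well, and are of type (ii).

The same region shows that $\Lambda>2\alpha^2$ is of type (ii). At $\Lambda=-\alpha^2$ we have $\dot H=-q^2/2$, so slightly larger values are of type (i). By connectedness some $\Lambda$ is of type (iii). For it, the symmetry
\[
(\p,q,H)(2s_*-s)=(-\p,q,-H)(s)
\]
gives a brake orbit with $\pi\mu=2s_*$ and the stated extrema.

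\emph{Uniqueness and analyticity.} Let a subscript $\Lambda$ denote the derivative at fixed $\alpha$ and $s$, and put
\[
\xi=H_\Lambda+\dot H\p_\Lambda/q,\qquad \eta=-qq_\Lambda-\dot q\p_\Lambda.
\]
Linearizing (\ref{frw}) gives
\[
\dot\xi=-2H\xi+\Big(\frac1{a^2q^2}+\frac16\Big)\eta+\frac16,\qquad \dot\eta=-3H\eta+3q^2\xi.
\]
Initially $\xi=s/6+O(s^2)$ and $\eta(0)=0$. Thus $\eta>0$ while $\xi>0$, and at a first zero of $\xi$ we would have $\dot\xi>0$, which is impossible. Therefore $\xi(s_*)>0$.

Now $\xi(s_*)$ is the $\Lambda$-derivative of the value of $H$ at the first zero of $\p$. So every value of type (iii) has type (i) immediately below it and type (ii) immediately above it. The interval between two consecutive such values would be a disjoint union of two nonempty open sets. Hence the value $\Lambda(\alpha)$ is unique. The implicit function theorem makes $\Lambda(\alpha)$ and $s_*(\alpha)$ analytic.

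\emph{Small $\alpha$.} Set $(\p,q)=\alpha(\tilde\p,\tilde q)$ and $(H,\Lambda)=\alpha^2(\tilde H,\tilde\Lambda)$. The rescaled system is regular at $\alpha=0$. There its solution with $\tilde\p(0)=c$ is
\begin{equation}
\tilde\p=c\cos s,\qquad \tilde q=c\sin s,\qquad \tilde H=\tfrac1{12}(2\tilde\Lambda-c^2)s+\tfrac18c^2\sin2s. \label{small}
\end{equation}
Take $c=1$. The implicit function theorem and uniqueness give $\Lambda(\alpha)/\alpha^2\to\frac12$ and $s_*\to\pi/2$. In particular $a_{\max}/a_{\min}\to1$, and $V>0$ for small $\alpha$.

Consider a vector in the kernel of $d\Sigma$. By (\ref{radion}), $\frac{d}{ds}(a^3\delta\dot b)=\frac23a^3V\delta b$, with $\delta\dot b=0$ at both ends. Multiplying by $\delta b$ and integrating gives $\delta b=0$. The condition $\delta\mathcal E=0$ then fixes $\delta A(0)$ in terms of $\delta c$. It remains to require that $\tilde q$ and $\tilde H$ vanish at the varied end time. By (\ref{small}), the Jacobian $\partial(\tilde q,\tilde H)/\partial(s,c)$ at that time tends to $\pi/6$. The kernel is therefore trivial for small $\alpha$. Since $\det d\Sigma$ is analytic in $\alpha$, its zeros are discrete.

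\emph{Large $\alpha$.} Suppose that $a_{\max}/a_{\min}\le Z$ along a sequence $\alpha\to\infty$. From $\dot q\le\alpha$ we get $q\le\alpha s$ and $\p\ge\alpha(1-s^2/2)$, so $s_*>1$. On $[0,1]$, (\ref{ids}) then gives $q\ge\alpha s/(2Z^3)$. For a test function $\psi\ge0$ of unit integral supported in $(0,1)$,
\[
\Big|\int\psi\,(a^{-2}-\tfrac12q^2)\,ds\Big|=\Big|\int\ddot\psi\,\ln\frac a{a(0)}\,ds\Big|\le C_\psi\ln Z.
\]
Taking the support in $(\frac12,1)$ gives $a(0)^{-2}\ge\alpha^2/(32Z^6)-O(1)$. Taking it in $(0,Z^{-4}/8)$ gives $a(0)^{-2}\le\alpha^2/(128Z^6)+O(1)$. These bounds are incompatible for large $\alpha$.
\end{proof}

\section{Full dynamics. Exact cyclic solutions}\label{full}

We now return to finite thickness.

\begin{theorem}\label{lift}
Let $V,u_0,u_1$ be real analytic, and let $(A^*,b^*,\p^*,\mu^*)$ be a nondegenerate brake orbit of (\ref{red}). There is a set $\mathcal H\subset(0,\infty)$ with
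\[
\lim_{h_0\to0}|\mathcal H\cap(0,h_0)|/h_0=1
\]
such that the $5D$ model with $U_i=hu_i$ has a periodic solution for every $h\in\mathcal H$. As $h\to0$ in $\mathcal H$, we have $h/\e\to\mu^*$, and $(A,B,\p)$ converges to $(A^*,b^*+\ln\mu^*,\p^*)(\mu^*t)$ uniformly, together with two time derivatives.
\end{theorem}

The Kaluza-Klein frequencies are close to the multiples of $\nu=\pi/\e$, while the harmonics of the cycle are the integers. We prescribe $\nu$, solve for $\mu$, and recover $h=\pi\mu/\nu$ at the end.

The strategy of successive truncation, separation of resonances and removal of parameters is that of Craig, Wayne and Bourgain \cite{CW,Bou}. It is known to tolerate nonlinearities that lose less than one derivative \cite{Craig}, whereas the loss of a full derivative is more delicate \cite{BBP}. Equations (\ref{eom}) appear to lose a full derivative. We show that a change of variables, with different weights for the three fields, reduces the loss to $2/3$. We give the whole argument, since the system and its boundary conditions differ from those in these references.

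\subsection{Fixed-point form}

Let $w=(\rho,\chi,B)$, where $\rho=e^{3A}$ and $\chi=e^{3A/2}\p$. The first and third equations of (\ref{eom}) become
\begin{align*}
\Box\rho&=e^{2B}(2\rho V-6\rho^{1/3}),\\
\Box\chi&=-\rho^{1/2}e^{2B}V_{,\p}+\chi\left[e^{2B}V-3e^{2B-2A}-\tfrac94Q(A,A)\right].
\end{align*}
Together with the equation for $B$ and (\ref{jun}), they have the form
\begin{equation}
\Box w=f(w,\dot w,w'),\qquad w'|_{y=0}=\e\mu\,g_0(w),\qquad w'|_{y=\e}=-\e\mu\,g_1(w), \label{sys}
\end{equation}
with $f,g_i$ analytic and independent of $\e$. The derivatives enter in a triangular way:
\begin{itemize}
\item $f^\rho$ and the $g_i$ contain none;
\item $f^\chi$ contains only those of $\rho$;
\item $f^B$ contains only those of $\rho$ and $\chi$.
\end{itemize}
Also, $f$ is even in $\dot w$, so we can work with functions even in $t$.

Put $z=y/\e$, treat $p=w'$ as an independent unknown, and write $x=(w,p,\mu)$. Expand $w=\sum_{l\ge0}w_l(z)\cos lt$, and likewise $p$, with complex coefficients in $C[0,1]$. The space $X_\kappa$ has the norm
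\[
\|x\|_\kappa=|\mu|+\sum_{l\ge0}\sum_{c=\rho,\chi,B}e^{\kappa l}\omega_l^{s_c}\left(\|w^c_l\|_\infty+\omega_l^{-1}\|p^c_l\|_\infty\right),
\]
where
\[
\omega_l=\max(1,l),\qquad (s_\rho,s_\chi,s_B)=(3,\tfrac83,\tfrac73).
\]
We collect the sources into
\[
\F(x)=\Big((f-w_0)\,dz-\mu g_0\,\delta_{z=0}-\mu g_1\,\delta_{z=1},\ \ \mu+\mathcal C\Big),
\]
where $w_0$ is the time average of $w$ and $w'$ is replaced by $p$. The source space $Y_\kappa$ is defined like $X_\kappa$, with exponents $s_c-\frac23$. Each mode is measured by the supremum of its bulk density plus the moduli of its two boundary coefficients. In both spaces the scalar component is counted as part of mode $0$. The map $\F$ does not depend on $\nu$.

Define $G_l$ on a source $F_l$ by
\begin{equation}
w_l(z)=-\int_{[0,1]}\frac{\e\cos(\omega_l\e z_<)\cos(\omega_l\e(1-z_>))}{\omega_l\sin\omega_l\e}\,dF_l(z'),\qquad p_l=\e^{-1}\partial_zw_l, \label{green}
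\end{equation}
where $z_<$ and $z_>$ are the smaller and larger of $z,z'$. Let $G_0$ be the identity on the scalar component. For a set $\mathcal I$ of modes put $G_{\mathcal I}=\sum_{l\in\mathcal I}G_l$, and let $G$ be the sum over all modes. The kernel in (\ref{green}) is $\e$ times the Neumann Green function of $-\partial_y^2-\omega_l^2$. Hence (\ref{sys}) and $\mathcal C=0$ are together equivalent to
\begin{equation}
x=G\F(x). \label{fix}
\end{equation}
Let $x^*$ be the given brake orbit in these variables, with $p=0$. We need three facts.

\emph{(A) The nonlinearity.} For some $\kappa_*>0$, the map $\F:X_\kappa\to Y_\kappa$ is holomorphic and bounded on a ball of fixed radius about $x^*$, uniformly for $0\le\kappa\le\kappa_*$.

Indeed, weighted absolutely convergent Fourier series form Banach algebras, and $x^*$ is analytic in $t$. We may therefore expand $f$, $g_i$ and $\mathcal C$ in powers of $x-x^*$. By the triangular structure, the arguments of $f^\rho,f^\chi,f^B$ have exponents at least $\frac73,2,\frac53$ respectively. These are exactly the numbers $s_c-\frac23$. The arguments of $g_i$ have exponents at least $\frac73$.

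Let $\hat l$ multiply mode $l$ by $l$. If $x$ lies in the ball of half that radius and $\|\hat l^rx\|_\kappa\le C_r$ for all $r$, then every iterated commutator of $d\F(x)$ with $\hat l$ is bounded in terms of the $C_r$. The reason is that $d\F(x)$ is built from $\partial_t$, boundary values, time averages, and multiplication by functions whose time derivatives are all bounded in these algebras. The $j$-th harmonic of such a function changes $l$ by at most $j$.

\emph{(B) The Green operator.} For complex $\nu$ with $|\nu|\ge1$, let $d_l=\mathrm{dist}(\omega_l,\nu\mathbb Z)$. The inequality $|\sin\theta|\ge C^{-1}e^{|\mathrm{Im}\,\theta|}\min(1,\mathrm{dist}(\theta,\pi\mathbb Z))$, applied to (\ref{green}), gives
\begin{equation}
\|G_l\|_{Y_\kappa\to X_\kappa}\le C\omega_l^{-1/3}(1+1/d_l). \label{Gb}
\end{equation}
For fixed $l$ and $\nu\to\infty$, $G_l$ converges to the operator $G_l^*$ given by $w_l=-\omega_l^{-2}F_l([0,1])$, $p_l=0$. This has finite rank and norm $O(\omega_l^{-4/3})$, so $G^*=\sum G_l^*$ is compact.

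\emph{(C) The limit problem.} The equation $x=G^*\F(x)$ is (\ref{red}) with $\mathcal E=0$. A kernel vector of $L^*=I-G^*d\F(x^*)$ is an even periodic linearized solution with $\delta\mathcal E=0$. It gives a kernel vector of $d\Sigma$, and so vanishes. By the Fredholm alternative $L^*$ is invertible on $X_\kappa$. After conjugation by $e^{\kappa\hat l}$ it depends continuously on small $\kappa$. Decreasing $\kappa_*$ if necessary, its inverse is uniformly bounded for $0\le\kappa\le\kappa_*$.

\subsection{The iteration}

Fix a large $n$. Constants $C,C_r$ are independent of $n$, of $\nu$, of the mode and of the step, and $o(1)$ refers to $n\to\infty$. Define
\begin{equation}
E_0=\{\nu\in[n,2n]:\ \mathrm{dist}(j\nu,\mathbb Z)\ge1/(nj^2)\ \text{ for all }j\ge1\}. \label{dio}
\end{equation}
Its complement in $[n,2n]$ has measure $O(1)$. On $E_0$ we have $d_l\ge\omega_l^{-2}$. Thus
\begin{equation}
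\|G_l\|\le C\omega_l^2\quad\text{for $l\le N$ and complex $\nu$ within $N^{-3}$ of $E_0$.} \label{crude}
\end{equation}

Let $N_0=n^{1/400}$ and $N_{k+1}=N_k^{200}$. We construct closed sets $E_0\supset E_1\supset\cdots$ and functions $x_k(\nu)$. Each $x_k$ is holomorphic on the complex $N_k^{-20}$-neighborhood $\Omega_k$ of $E_k$, is real for real $\nu$, and satisfies
\begin{equation}
x_k=G_{\le N_k}\F(x_k),\qquad \|x_k-x_{k-1}\|_{1/N_{k-1}}\le\exp(-N_{k-1}^{1/2})\quad(k\ge1). \label{ind}
\end{equation}

To start, consider the complex disc $|\nu-\frac32n|\le n$. There $d_l=\omega_l$ for $l\le N_0$, so (B) gives $\|G_{\le N_0}-G^*\|=o(1)$. By (A), (C) and the contraction principle, $x_0=G_{\le N_0}\F(x_0)$ has a holomorphic solution on this disc with $\|x_0-x^*\|_{\kappa_*}=o(1)$.

Suppose that $x_0,\dots,x_k$ have been constructed, and put $N=N_{k+1}$. From now on norms have weight $\kappa=1/N_k$. Since $x_i-x_{i-1}$ contains only modes $l\le N_i$, (\ref{ind}) gives
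\begin{equation}
\|x_k-x^*\|=o(1),\qquad \|\hat l^rx_k\|\le C_r\quad\text{for all }r. \label{smooth}
\end{equation}
Moreover, $\F(x_k)$ is bounded with the larger weight $1/N_{k-1}$, or $\kappa_*$ if $k=0$. Its modes above $N_k$ therefore satisfy
\begin{equation}
\|\F(x_k)_{>N_k}\|\le C\exp(-N_k^{0.99}). \label{tail}
\end{equation}
Put $J=d\F(x_k)$ and $L=I-G_{\le N}J$. The next subsection defines $E_{k+1}$ and proves the following estimate.

\begin{lemma}\label{lin}
For $\nu\in E_{k+1}$ we have $\|L^{-1}\|\le N^{10}$. The total measure removed from $E_0$ in all steps is $O(1/n)$.
\end{lemma}

Granting this, we complete the step. By (\ref{crude}), $\|L\|\le CN^2$ within distance $N^{-3}$ of $E_{k+1}$. Cauchy's estimate shows that $L$ changes by at most $CN^{-15}$ over a distance $N^{-20}$. Hence $\|L^{-1}\|\le2N^{10}$ on $\Omega_{k+1}$. The equation for $v=x_{k+1}-x_k$ is
\[
v=L^{-1}G_{\le N}\big[\F(x_k)_{>N_k}+\F(x_k+v)-\F(x_k)-Jv\big].
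\]
The right side has norm at most $CN^{12}[\exp(-N_k^{0.99})+\|v\|^2]$, and its derivative in $v$ is at most $CN^{12}\|v\|$. For large $n$ it is a contraction of the ball $\|v\|\le\exp(-N_k^{1/2})$, for every $k$. Its fixed point is holomorphic in $\nu$ and real for real $\nu$. This proves (\ref{ind}) at step $k+1$.

\subsection{The resonances: proof of Lemma \ref{lin}}

For $\nu\in E_k$, call a mode $l\le N$ \emph{resonant} if $d_l<\omega_l^{-1/6}$. Then $|j\nu-l|<l^{-1/6}$ for some $j\ge1$, and $l\ge n-1$. For $k=0$ there is no such mode, and we put $E_1=E_0$.

\emph{Separation.} For resonant $l$ define the window
\[
\mathcal I_l=\{l'\le N:\ 0<|l'-l|\le l^{1/12}\}.
\]
Every $l'\in\mathcal I_l$ has $d_{l'}\ge10\,l^{-1/6}$. Otherwise $|j'\nu-l'|<10\,l^{-1/6}$ for some $j'\ne j$ with $|j-j'|\le2l^{1/12}/n$. Then $(j-j')\nu$ is within $11\,l^{-1/6}$ of an integer. By (\ref{dio}) this distance is at least $nl^{-1/6}/4$, a contradiction for large $n$.

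\emph{Removal of frequencies.} Let $k\ge1$. Consider each pair $(l,j)$ with $N_k/2<l\le N$ for which $|j\nu-l|<l^{-1/6}$ at some point of $E_k$. Put $\zeta=j\nu-l$ and let $\nu$ range over the complex disc $|\zeta|\le2l^{-1/6}$.

This disc lies in $\Omega_{k-1}$, because $3(N_k/2)^{-1/6}<N_{k-1}^{-20}$. On it, the multiples $j'\nu$ with $j'\le2j$ move by at most $6l^{-1/6}$ from their values at the given point of $E_k$. Larger multiples stay far from the window. Thus $d_{l'}\ge4l^{-1/6}$ in the window, and $\|G_{\mathcal I_l}\|\le Cl^{-1/6}$. With $\tilde J=d\F(x_{k-1})$, the diagonal block
\begin{equation}
\tau_l=\big[\tilde J(I-G_{\mathcal I_l}\tilde J)^{-1}\big]_{ll} \label{tau}
\end{equation}
is therefore holomorphic and bounded by $C$ on the disc. Norms of diagonal blocks do not depend on $\kappa$.

By (\ref{green}), $G_l$ has a simple pole at $\zeta=0$. For each of the three fields, the kernel of its residue is proportional to $\cos\pi jz\cos\pi jz'$. Applying (\ref{Gb}) on $|\zeta|=\frac12$, we can write
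\[
G_l=G_l^\circ+\zeta^{-1}\iota\varpi,\qquad \|G_l^\circ\|+\|\iota\|\le Cl^{-1/3},\qquad\|\varpi\|\le C.
\]
Here $G_l^\circ$ is holomorphic, $\varpi$ maps sources to $\mathbb C^3$, and $\iota$ maps $\mathbb C^3$ to fields. Put $P=(I-G_l^\circ\tau_l)^{-1}$ and $\mathcal M=\varpi\tau_lP\iota$. Then
\[
(I-G_l\tau_l)^{-1}=P+P\iota(\zeta-\mathcal M)^{-1}\varpi\tau_lP.
\]
The $3\times3$ matrix $\mathcal M$ is holomorphic and $O(l^{-1/3})$. With $\hat\zeta=l^{1/6}\zeta$ we therefore have
\[
\det(\hat\zeta-l^{1/6}\mathcal M)=\hat\zeta^3+o(1)\quad\text{on }|\hat\zeta|\le2.
\]
By Rouch\'e's theorem this determinant has exactly three zeros $\hat\zeta_i$, all in $|\hat\zeta|<1$. The minimum principle, applied after dividing out these zeros, bounds its modulus below by $C^{-1}\prod_i|\hat\zeta-\hat\zeta_i|$.

We define $E_{k+1}$ by removing from $E_k$ the discs $|\hat\zeta-\hat\zeta_i|<l^{-2}$, for all these pairs $(l,j)$. Outside them, Cramer's rule gives
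\begin{equation}
\|(I-G_l\tau_l)^{-1}\|\le Cl^{6+1/6}\le l^7. \label{block}
\end{equation}
Each pair removes measure at most $6/(jl^2)$. For given $l$ we have $l/3n\le j\le2l/n$, so $\sum_j1/j\le C$. Each $l$ occurs in at most two steps. The total removed is at most $C\sum_{l\ge n-1}l^{-2}=O(1/n)$.

\emph{Inversion of $L$.} Fix $\nu\in E_{k+1}$. Split the modes $l\le N$ into the resonant set $\mathcal S$ and the rest, $\mathcal R$. The set $\mathcal R$ contains all $l\le N_0$, and on it $\|G_l\|\le C\omega_l^{-1/6}$. Hence $\|G_{\mathcal R}-G^*\|=o(1)$. By (C) and (\ref{smooth}), $I-G_{\mathcal R}J$ has a uniformly bounded inverse. We factor
\begin{equation}
L=(I-G_{\mathcal S}T)(I-G_{\mathcal R}J),\qquad T=J(I-G_{\mathcal R}J)^{-1}. \label{factor}
\end{equation}
Since $G_{\mathcal R}$ commutes with $\hat l$, fact (A), (\ref{smooth}) and the Leibniz rule bound all iterated commutators of $T$ with $\hat l$. So
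\begin{equation}
\|T_{ll'}\|\le C_r|l-l'|^{-r}\qquad\text{for $l\ne l'$ and all $r$.} \label{decay}
\end{equation}

Let $l\in\mathcal S$. If $l>N_k/2$, put $i=k$. Otherwise choose $1\le i<k$ with $N_i/2<l\le N_{i+1}/2$. In both cases (\ref{block}) was imposed at step $i$, with the same window as now and with $\tilde J=d\F(x_{i-1})$.

We compare that $\tau_l$ with $T_{ll}$. Since $l\le N_{i+1}=N_{i-1}^{40000}$, we have
\[
\|x_k-x_{i-1}\|\le2\exp(-N_{i-1}^{1/2})\le C_rl^{-r}.
\]
Thus $\hat T=J(I-G_{\mathcal I_l}J)^{-1}$ satisfies $\|\hat T_{ll}-\tau_l\|\le C_rl^{-r}$. Next,
\[
T-\hat T=\hat T(G_{\mathcal R}-G_{\mathcal I_l})T.
\]
The middle factor is bounded and involves only modes with $|l'-l|>l^{1/12}$. By (\ref{decay}), we conclude that $\|T_{ll}-\tau_l\|\le C_rl^{-r}$ for every $r$. Together with (\ref{crude}) and (\ref{block}) this gives
\[
\|(I-G_lT_{ll})^{-1}\|\le2l^7.
\]

Distinct $l,l'\in\mathcal S$ satisfy $|l-l'|>l^{1/12}$. Therefore
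\[
\|(I-G_lT_{ll})^{-1}G_lT_{ll'}\|\le C_rl^9|l-l'|^{-r}\le C_r|l-l'|^{108-r}.
\]
For $r=110$ the sum over $l$ is $o(1)$, uniformly in $l'$. Our norms are sums over modes, so these column sums bound the operator norm. A Neumann series now inverts the $\mathcal S\times\mathcal S$ block of $I-G_{\mathcal S}T$, with norm at most $4N^7$. The other rows of this operator are those of the identity, and its remaining block is $O(N^2)$. Its inverse is thus $O(N^9)$, and (\ref{factor}) proves Lemma \ref{lin}. \qed

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{lift}]
The set $E=\bigcap E_k$ has measure $n-O(1)$. For $\nu\in E$, (\ref{ind}) shows that $x_k$ converges with all its time derivatives. The limit is real, is $o(1)$-close to $x^*$ in $X_0$, and solves (\ref{fix}) mode by mode. In particular $\rho>0$ and $p=w'$. The equation $w''=\ddot w-f$ gives smoothness in $y$ up to the branes. By (\ref{dio}), $\e/\pi$ is irrational, so Lemma \ref{lemcon} gives the constraints. We have obtained a periodic solution with $h=\pi\mu(\nu)/\nu$. Since all $s_c>2$, the norm of $X_0$ controls two time derivatives.

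It remains to measure the set of these $h$. Cauchy's estimate on the initial disc gives $d\mu_0/d\nu=o(1/n)$ on $[n,2n]$. By (\ref{ind}) and Cauchy's estimate on $\Omega_k$, the Lipschitz constant of $\mu_k-\mu_{k-1}$ on $E$ is at most $4N_k^{20}\exp(-N_{k-1}^{1/2})$. These constants sum to $o(1/n)$.

Hence the map $\nu\mapsto\pi\mu^*/h=\nu\mu^*/\mu(\nu)$ differs from the identity by a function of size $o(n)$ and Lipschitz constant $o(1)$. Its image covers $[n,2n]$ up to measure $o(n)$. Taking the union over large $n=2^j$ gives $\mathcal H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{orbit} and continuity, choose $\alpha$ whose orbit is nondegenerate and has ratio within $\delta/2$ of $Z$. It solves (\ref{red}) for
\[
V=\p^2+\Lambda(\alpha),\qquad u_0=\tfrac12\p^2+1,\qquad u_1=-\tfrac32\p^2-\Lambda(\alpha)-1.
\]
These potentials have the form (\ref{pot}). On a small ball $\mathcal O\subset\mathbb R^8$ about their parameters, the orbit persists, remains nondegenerate, and has properties (a)-(c) with $D=he^b$. Since $\ddot a\neq0$ at the extrema, these properties are open in the $C^2$ topology in time.

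For $\mathbf p\in\mathcal O$, let $\mathbf p_h$ be obtained by multiplying $M_i$ and $\lambda_i$ by $h$. Let $\mathcal P\subset\mathbb R^8$ be the set of parameters admitting a periodic solution with (a)-(c). It is Lebesgue measurable, being the projection of a Borel set of parameters, widths and smooth fields. By Theorem \ref{lift}, for each $\mathbf p\in\mathcal O$ the set $\{h:\mathbf p_h\in\mathcal P\}$ has density one at $h=0$. Dominated convergence gives
\begin{equation}
\lim_{h_0\to0}\frac{|\{(\mathbf p,h)\in\mathcal O\times(0,h_0):\ \mathbf p_h\in\mathcal P\}|}{h_0\,|\mathcal O|}=1. \label{fraction}
\end{equation}
By Fubini's theorem, for some $h>0$ the set $\{\mathbf p:\mathbf p_h\in\mathcal P\}$ has positive measure. The map $\mathbf p\mapsto\mathbf p_h$ is linear and invertible, so $|\mathcal P|>0$.
\end{proof}

\section{Discussion-Conclusions}\label{disc}

We have shown that the two-brane model of \cite{Sar} contains cyclic universes that need no mechanism to resolve a singularity. The bounce and the turnaround both occur at finite radius, within the classical $5D$ equations. The bulk contains only a canonical scalar, which obeys the null energy condition. The relation $W=-V$ served only to locate a first orbit. By (\ref{fraction}), if all eight parameters are drawn at random in the region described there, the probability that a cycle exists tends to one as the bulk becomes thin.

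The cycles continue for infinite proper time in both directions, and the bulk has the corresponding property. Along a causal bulk geodesic with affine parameter $\lambda$, put $\varepsilon=e^{2B}dt/d\lambda$. Then
\[
\frac{d\varepsilon^2}{dt}=\partial_t\left[e^{2B}(c_1+c_2e^{-2A})\right],
\]
where $c_1$ and $c_2$ are the squared mass and angular momentum. The right side is bounded, and reflection at a brane preserves $\varepsilon$. Hence $\varepsilon^2\le C(1+|t|)$, and reaching $t=\pm\infty$ takes infinite affine parameter.

The solutions can also be placed far below the Planck scale. The equations are invariant under the scaling \cite{brcod}
\[
(A,B)\to(A+S,B+S),\qquad V\to e^{-2S}V,\qquad U_i\to e^{-S}U_i.
\]
For large $S$, the length $M_5^{-1}$ is negligible compared with $D$, with $a_{\min}$ and with the bulk curvature radii. The ratios in Theorem \ref{main} are unchanged.

Theorem \ref{lift} answers, for thin bulks, the question of whether a nonsingular $4D$ cycle survives in $5D$. A nondegenerate time-symmetric one does, with all Kaluza-Klein modes and both sets of junction conditions included, outside a set of couplings of vanishing relative measure.

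The result has definite limits. It concerns closed branes and a thin bulk, and our examples have $M_1<0$ on the hidden brane. We have not estimated how small $h$ must be. Positive measure refers to the parameters of the action, as in \cite{Sar}, while the initial data of a periodic solution are special. We do not claim stability: for small $\alpha$, equation (\ref{radion}) shows that the limiting orbit has a growing radion mode. Whether stable cycles exist in this model, and what becomes of them when entropy is produced on the brane, remain open.

\end{document}
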